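# Rank Reduction for Higher Rank Alexander and ADO Polynomials at Arbitrary Roots of Unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harper showed that the knot polynomial of restricted quantum $\mathfrak{sl}_3$ at a fourth root of unity specializes to the Alexander polynomial. We extend this theorem to all Lie types and to roots of unity of any order. On the weights orthogonal to a Levi factor at level zero, the invariant is the product of the invariant of a smaller root system and explicit Alexander polynomials. In type $A$ at a fourth root of unity we also prove a converse: $\Delta_{\mathfrak{sl}_N}$ determines $\Delta_{\mathfrak{sl}_M}$ if and only if $M=2$ or $N-M$ is even and nonnegative. This disproves Harper's dominance conjecture.

## 1 Introduction

### 1.1 Higher rank ADO invariants

Let $\Phi$ be an irreducible root system with root lattice $Q$ and Weyl group $W$. Short roots have $(\alpha,\alpha)=2$ and long roots have $(\alpha,\alpha)=2D$. Let $q$ be a root of unity with a fixed logarithm. We write $p$ for the order of $\omega=q^2$, and $\ell_\alpha$ for the order of $q^{(\alpha,\alpha)}$. We assume $p>D$. For $2\le p\le D$ the small quantum group degenerates to a simply laced one [Le].

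A zero-framed long knot $K$ acts on the Verma module of highest weight $\lambda$ of the unrolled restricted quantum group by a scalar $\Delta_{\Phi,q}(K;\lambda)$. In rank one these are the ADO invariants [ADO]. The case of rank one and $p=2$ is the symmetrized Alexander polynomial $\mathcal A_K$ [Mu].

Harper [Ha, Theorem 1.2] proved that, for $\mathfrak{sl}_3$ and $p=2$, the invariant equals $\mathcal A_K(t^4)$ along the curves where the Verma module is reducible. He conjectured that $\Delta_{\mathfrak{sl}_{n+1}}$ specializes to $\Delta_{\mathfrak{sl}_n}$, and that $\Delta_{\mathfrak g}$ dominates $\Delta_{\mathfrak g'}$ exactly when $\mathfrak g'\subseteq\mathfrak g$. Here one knot invariant *dominates* another if it separates every pair of knots that the other separates. He also asked what happens in other types and at other roots of unity.

### 1.2 Main results

Call a nonempty proper connected subdiagram $J$ of the Dynkin diagram *critical* if one of the following holds:

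- $J$ is simply laced and its Coxeter number is $\ell_\alpha$, for $\alpha\in J$;
- $J=B_k$ and $p=4k-2$;
- $J=C_k$ and $p=2k+2$.

In these cases the quantum group of $J$ is at level zero.

**Theorem 1.1.** *Let $J$ be critical. Table 1 defines a root system $\Psi$, possibly empty or reducible, and a finite multiset $\Omega$, both in $Q\cap J^\perp$. For every knot $K$ and every complex weight $\lambda\in J^\perp$,*
$$\Delta_{\Phi,q}(K;\lambda)=\Delta_{\Psi,q}(K;\lambda)\prod_{\delta\in\Omega}\mathcal A_K\big(q^{2(\lambda,\delta)}\big).$$

The system $\Psi$ carries the inner product of $\Phi$, but it need not be a subsystem of $\Phi$. For example, $E_8$ reduces to $E_6$ at $p=3$ and to $F_4$ at $p=6$, and $D_n$ reduces to $C_{n-k}$ at $p=2k-2$.

For $\mathfrak{sl}_N$ the invariant is a symmetric Laurent polynomial $\Delta_{N,q}(K)$ of degree zero in $x_i=q^{2(\lambda+\rho)_i}$. Put $\Delta_{1,q}=1$.

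**Theorem 1.2.** *For $N>p$,*
$$\Delta_{N,q}(K)(x_1,\dots,x_{N-p},y,\omega y,\dots,\omega^{p-1}y)=\Delta_{N-p,q}(K)(x_1,\dots,x_{N-p})\prod_{i=1}^{N-p}\mathcal A_K(x_i^p/y^p)^{p-1}.$$
*For $N=p$,*
$$\Delta_{p,q}(K)(t,\omega,\dots,\omega^{p-1})=\mathcal A_K(t)\,\mathcal A_K(t^p)^{p-2}.$$
*Hence $\Delta_{N,q}$ dominates the Alexander polynomial for $N\ge p$, and dominates $\Delta_{N-p,q}$ for $N>p$.*

Harper's evaluations are the case $(N,p)=(3,2)$. For $p=2$ these formulas account for all dominance relations in type $A$.

**Theorem 1.3.** *Let $q=\sqrt{-1}$ and $M,N\ge2$. Then $\Delta_{N,q}$ dominates $\Delta_{M,q}$ if and only if $M=2$ or $N-M$ is even and nonnegative.*

So for $n\ge3$, no specialization of $\Delta_{\mathfrak{sl}_{n+1}}$ gives $\Delta_{\mathfrak{sl}_n}$, and both conjectures above fail.

### 1.3 Relation to other work

Bishler, Mironov and Morozov [BMM] observed factorizations into Alexander polynomials in computed examples with $(N,p)=(3,3)$ and $(4,2)$. For multiples of the first fundamental weight, Theorem 1.2 has the form of the recursion $N\mapsto N+p$ conjectured in [EGG], where the polynomials are defined by limits of $q$-series. Kononov and Morozov [KM] prove a related factorization of colored HOMFLY polynomials over $p$-cores, for integral colors. For a non-dominance theorem about the Links–Gould polynomial, see [GL].

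The invariants of Section 2.1 are a categorical form of those in [GK, LV]. Passing to graded Hopf algebras is the method of [AS]. Tilting complexes modulo negligible modules appear in [Ar, Gr], and Kannan [Kan] uses semisimplification to turn Lie algebras into smaller Lie superalgebras. Section 5 uses an analogue of the Rosso–Jones formula [RJ], and ladder diagrams in the spirit of [CKM].

### 1.4 Further questions

We do not classify all subvarieties on which $\Delta_{\Phi,q}$ is determined by the Alexander polynomial. We also leave open the dominance order outside type $A$ or for $p>2$. In particular, does $\Delta_{N,q}$ fail to dominate the Alexander polynomial when $N<p$?

### 1.5 Structure of paper

Section 2 shows that the knot invariant of a connected Hopf algebra with diagonal braiding depends only on its supercharacter. Section 3 realizes the left side of Theorem 1.1 by such a Hopf algebra. Section 4 computes its supercharacter and proves Theorems 1.1 and 1.2. Section 5 treats satellites, and Section 6 proves Theorem 1.3.

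## 2 Knot invariants from Hopf algebras

### 2.1 The invariant

Fix a long knot diagram of $K$ of writhe zero whose extrema are all oriented from left to right [Ka]. In a rigid braided category it defines a natural endomorphism $K_Y$ of each object $Y$, and braided functors preserve these endomorphisms. In a ribbon category $K_Y$ is the Reshetikhin–Turaev operator. All categories below are $\mathbb C$-linear with $\operatorname{End}(1)=\mathbb C$.

Let $H$ be a Hopf algebra with invertible antipode in such a category. Its Yetter–Drinfeld modules again form a rigid braided category [Be]. For an invertible object $X$, the free module $H\otimes X$ has a unique Yetter–Drinfeld structure in which $X$ is coinvariant. Define
$$I_H(X)=(\text{counit}\otimes1)\circ K_{H\otimes X}\circ(\text{unit}\otimes1)\in\mathbb C .$$

**Lemma 2.1.**

1. *Braided functors preserve $I_H(X)$.*
2. *Suppose $\operatorname{Hom}(1,H)=\mathbb C$. If $f$ maps $X$ to the coinvariants of a Yetter–Drinfeld module $Y$, then $K_Yf=I_H(X)f$.*

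*Proof.* The scalar is a fixed composite of structure maps of $H$, braidings and duality maps, which gives (1). In (2), the hypothesis shows that $K_{H\otimes X}$ multiplies $\text{unit}\otimes1$ by $I_H(X)$. Extend $f$ to a Yetter–Drinfeld map $H\otimes X\to Y$ and use naturality. ∎

### 2.2 Nichols algebras

Let $b$ be a bicharacter of an abelian group $\Gamma$. Let $\mathcal V(\Gamma,b)$ be the category of finite-dimensional $\Gamma$-graded super vector spaces, braided by $b$ and the sign rule. Let $U$ be an object whose Nichols algebra $\mathcal B(U)$ is finite-dimensional. Choose a homogeneous basis $u_i$, with braiding constants $q_{ij}$, and let $t_i$ be the double braiding of $u_i$ with $X$.

**Lemma 2.2.** *The number $I_{\mathcal B(U)}(X)$ depends only on the $q_{ii}$, $q_{ij}q_{ji}$ and $t_i$. It is multiplicative for $U=U'\oplus U''$ if the double braiding of $U'$ with $U''$ is trivial. If $\dim U=1$ and $q_{11}=-1$, it equals $\mathcal A_K(t_1)$.*

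*Proof.* Refine the grading to the free abelian group on the $u_i$ and $X$, absorbing parities into the bicharacter. Bicharacters with the same quadratic form give equivalent braided categories [JS]. Changing the self-braiding of $X$ rescales the crossings, which has no effect at writhe zero. This proves the first claim.

For the second we may therefore work in a product of two categories with $X=X'\boxtimes X''$, where all structure maps factor. The third claim is the case of $\mathfrak{sl}_2$ at $p=2$ [Mu]. ∎

Suppose that $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$ with $-\operatorname{ord}q_{ii}<a_{ij}\le0$ for $i\ne j$, where the $q_{ii}\neq1$ are roots of unity. By [He, Theorem 1], $\mathcal B(U)$ is finite-dimensional exactly when the Cartan matrix $(a_{ij})$ is of finite type. It then has the usual truncated PBW basis.

In particular, let $\mathcal B_\Phi$ be the Nichols algebra on even generators $F_i$ of weights $-\alpha_i$, with $b=q^{(\cdot,\cdot)}$. Writing $e^\mu$ for the weight $-\mu$, its character is
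$$\prod_{\alpha\in\Phi^+}\frac{1-e^{\ell_\alpha\alpha}}{1-e^\alpha}.\tag{2.1}$$
Its Yetter–Drinfeld modules in weight-graded spaces are the weight modules of the unrolled restricted quantum group, with the $E_i$ encoding the coaction. Thus
$$\Delta_{\Phi,q}(K;\lambda)=I_{\mathcal B_\Phi}(\mathbb C_\lambda).$$
We use the same definition for reducible or rescaled root systems.

Each simple reflection is realized on weights by a braided autoequivalence of this category [HS, BLS]. Comparing characters of generic Verma modules shows that $\Delta_{\Phi,q}$ is a $W$-invariant function of $q^{2(\lambda+\rho)}$.

### 2.3 Dependence on the supercharacter

Fix a homomorphism $\Gamma\to\mathbb R$, called height. Call a Hopf algebra $H$ in $\mathcal V(\Gamma,b)$ *positive* if $H_0=\mathbb C$ and its other degrees have positive height. Its *supercharacter* records the superdimensions of the $H_\gamma$.

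**Theorem 2.3.** *Positive Hopf algebras with the same supercharacter have the same invariants $I_H(X)$.*

*Proof.* We first replace $H$ by a Nichols algebra. Filtered objects form a rigid braided category, and both forgetting the filtration and taking the associated graded are braided functors. So passing to the graded Hopf algebra of a Hopf filtration changes neither $I_H$ nor the supercharacter.

Let $r(H)=\dim H^+/(H^+)^2$, where $H^+$ is the augmentation ideal. The graded algebra $H'$ for the powers of $H^+$ is generated by $r(H)$ primitive elements of degree one. Either $H'$ is a Nichols algebra, or its space of primitives has dimension greater than $r(H)$. In the second case, let $H''$ be the graded algebra for the coradical filtration of $H'$. Its degree one part is that space of primitives, so $r(H'')>r(H)$. Since $r\le\dim H$, repeating this ends at a Nichols algebra $\mathcal B(U)$.

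Next, each $U_\gamma$ is purely even or purely odd. Otherwise $U$ contains a plane with
$$q_{11}=c,\qquad q_{22}=-c,\qquad q_{12}q_{21}=c^2,\qquad c=b(\gamma,\gamma).$$
Finite-dimensionality forces $c$ and $-c$ to be roots of unity different from $1$. Their orders $n,n'$ are then either $k,2k$ in some order with $k\ge3$ odd, or equal and divisible by $4$. The plane has Cartan entries $2-n$ and $2-n'$, whose product is at least $4$. This contradicts [He].

Finally, suppose $\mathcal B(U)$ and $\mathcal B(U')$ have the same supercharacter. If $U\not\cong U'$, choose $\gamma$ of least height with $U_\gamma\not\cong U'_\gamma$, and let $U_<$ be their common part of smaller height. Then $\mathcal B(U)_\gamma=\mathcal B(U_<)_\gamma\oplus U_\gamma$, and likewise for $U'$. So $U_\gamma$ and $U'_\gamma$ have equal superdimensions. Both are pure, hence they are isomorphic, a contradiction. ∎

## 3 Restriction to a Levi subalgebra

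Let $J$ be a connected subdiagram, and let $\mu\mapsto\bar\mu$ be the orthogonal projection to $J^\perp$. Let $\mathcal C_J$ be the braided category of finite-dimensional modules of Lusztig's divided power quantum group of type $J$, graded by the full weight space of $\Phi$. It contains a one-dimensional module $\mathbb C_\lambda$ for each $\lambda\in J^\perp$.

**Proposition 3.1.** *There is a Hopf algebra $\mathcal N_J$ in $\mathcal C_J$ with $I_{\mathcal N_J}(\mathbb C_\lambda)=\Delta_{\Phi,q}(K;\lambda)$ for all $\lambda\in J^\perp$. Its quantum dimension, graded by $J^\perp$, is*
$$\chi_J=\prod_{\alpha\in\Phi^+\setminus\Phi_J}\frac{1-(\omega^{(\rho_J,\alpha)}e^{\bar\alpha})^{\ell_\alpha}}{1-\omega^{(\rho_J,\alpha)}e^{\bar\alpha}}.$$

*Proof.* By [HS, Proposition 8.6], $\mathcal B_\Phi$ is a biproduct $\mathcal B(L)\#\mathcal B_J$, where
$$L=\bigoplus_{i\notin J}L_i,\qquad L_i=\operatorname{ad}\mathcal B_J(F_i).$$
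The coinvariants of $L_i$ are primitive in $\mathcal B_\Phi$, so they are multiples of $F_i$. Hence $L_i$ is the simple Yetter–Drinfeld $\mathcal B_J$-module of highest weight $-\alpha_i$.

Consider the simple object of $\mathcal C_J$ with this highest weight. Its weights are roots of $\Phi$. As $p>D$, an $\alpha_j$-string of roots has at most $\ell_{\alpha_j}$ elements. So the divided powers of order at least $\ell_{\alpha_j}$ act by zero, and this object restricts to $L_i$.

Restriction from $\mathcal C_J$ to Yetter–Drinfeld $\mathcal B_J$-modules is exact. It is braided because the quasi-$R$-matrix truncates to that of the small quantum group. Let $\mathcal N_J$ be the Nichols algebra of $L$ in $\mathcal C_J$, that is, the sum of the images of the braided symmetrizers. It restricts to $\mathcal B(L)$. Dividing (2.1) by the character of $\mathcal B_J$ gives $\chi_J$.

Yetter–Drinfeld modules over the biproduct are, as a braided category, Yetter–Drinfeld $\mathcal B(L)$-modules in the category of Yetter–Drinfeld $\mathcal B_J$-modules [Be, BLS]. In the simple module of highest weight $\lambda\in J^\perp$, the highest weight vector spans a copy of $\mathbb C_\lambda$ that is coinvariant for $\mathcal B(L)$. Lemma 2.1 finishes the proof. ∎

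We use the following facts from [AP] and [Sa, Sections 3, 4 and 6]. Tilting modules form a braided subcategory $\mathrm{Tilt}$ of $\mathcal C_J$. Its quotient $\overline{\mathrm{Tilt}}$ by negligible morphisms is semisimple, and the surviving simple objects are those whose highest weight lies in the open fundamental alcove. Moreover, the braided functor $K^b(\mathrm{Tilt})\to D^b(\mathcal C_J)$ is an equivalence [BBM, Section 1.5].

We obtain a braided functor
$$\mathsf S\colon\ \mathcal C_J\to D^b(\mathcal C_J)\simeq K^b(\mathrm{Tilt})\to K^b(\overline{\mathrm{Tilt}})\to\{\mathbb Z/2\text{-graded objects of }\overline{\mathrm{Tilt}}\}.$$
The last arrow takes cohomology, and its target carries the sign rule. Quantum dimension is additive on exact sequences, so $\mathsf S$ preserves quantum dimensions, with odd objects counted negatively. It also preserves the decomposition by cosets of weights modulo the root lattice of $J$.

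**Proposition 3.2.** *If $J$ is critical, then $\Delta_{\Phi,q}(K;\lambda)=I_H(\mathbb C_\lambda)$ for every positive Hopf algebra $H$ in $\mathcal V(J^\perp,q^{(\cdot,\cdot)})$ with supercharacter $\chi_J$. Here the height of $-\bar\alpha_i$ is $1$ for $i\notin J$.*

*Proof.* The alcove of a critical $J$ contains only the zero weight of $J$. So the simple objects of $\overline{\mathrm{Tilt}}$ are the $\mathbb C_\mu$ with $\mu\in J^\perp$, and the target of $\mathsf S$ is $\mathcal V(J^\perp,q^{(\cdot,\cdot)})$. The Hopf algebra $\mathsf S(\mathcal N_J)$ is positive with supercharacter $\chi_J$. Apply Lemma 2.1 and Theorem 2.3. ∎

## 4 Evaluation to Alexander polynomials

### 4.1 The factorization of $\chi_J$

Let $J$ be critical, and group the factors of $\chi_J$ by the ray through $\bar\alpha$. The roots in the span of $J$ and one such ray form a parabolic subsystem with base $J'=J\cup\{\beta\}$. A root has *level* $k$ if $\bar\alpha=k\bar\beta$. Put $y=e^{\bar\beta}$ and
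$$[k]=\frac{1-y^{k\ell_{k\bar\beta}}}{1-y^k},\qquad\langle k\rangle=1-q^{k^2(\bar\beta,\bar\beta)}y^k.$$

Since $J$ is connected, $\beta$ is an isolated vertex or an end vertex of $J'$. Table 1 lists all possibilities, together with the exponents $(\rho_J,\alpha)$. It uses these conventions:

- Semicolons separate levels, and the subscript $L$ marks long roots.
- A bold $\mathbf a$ is the string $\frac{a-1}2,\frac{a-3}2,\dots,\frac{1-a}2$, and $\Lambda^2\mathbf a$ consists of the sums of two distinct entries.
- If $J'$ is of type $A$ and consists of roots of squared length $4$, read the second row with $\ell_\beta$ in place of $p$ and with all inner products doubled.

**Table 1.** The factor of $\chi_J$ belonging to a ray.

| $J\subset J'$ | $p$ | $(\bar\beta,\bar\beta)$ | exponents | factor |
|---|---|---|---|---|
| $J\subset J\sqcup A_1$ | | $(\beta,\beta)$ | $0$ | $[1]$ |
| $A_{p-1}\subset A_p$ | any | $(p+1)/p$ | $\mathbf p$ | $\langle p\rangle^{p-1}$ |
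| $A_{p-1}\subset D_p$ | odd | $4/p$ | $\Lambda^2\mathbf p$ | $\langle p\rangle^{(p-1)^2/2}$ |
| $A_{p-1}\subset D_p$ | even | $4/p$ | $\Lambda^2\mathbf p$ | $[p/2]\langle p\rangle^{p(p-2)/2}$ |
| $D_k\subset D_{k+1}$ | $2k-2$ | $1$ | $\mathbf{2k-1},\mathbf 1$ | $[2]\langle p\rangle^p$ |
| $A_5\subset E_6$ | $6$ | $1/2$ | $\mathbf{10,6,4;\,1}$ | $[4]\langle6\rangle^{17}$ |
| $D_5\subset E_6$ | $8$ | $3/4$ | $\mathbf{11,5}$ | $\langle8\rangle^{14}$ |
| $A_6\subset E_7$ | $7$ | $2/7$ | $\mathbf{13,9,7,5,1;\,7}$ | $\langle7\rangle^{30}\langle14\rangle^6$ |
| $D_6\subset E_7$ | $10$ | $1/2$ | $\mathbf{16,10,6;\,1}$ | $[4]\langle10\rangle^{29}$ |
| $E_6\subset E_7$ | $12$ | $2/3$ | $\mathbf{17,9,1}$ | $[3]\langle12\rangle^{24}$ |
| $A_7\subset E_8$ | $8$ | $1/8$ | $\mathbf{16,12,10,8,6,4};\,\Lambda^2\mathbf 8;\,\mathbf 8$ | $[8]\langle8\rangle^{49}\langle16\rangle^{24}\langle24\rangle^7$ |
| $D_7\subset E_8$ | $12$ | $1/4$ | $\mathbf{22,16,12,10,4;\,13,1}$ | $[8]\langle12\rangle^{59}\langle24\rangle^{12}$ |
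| $E_7\subset E_8$ | $18$ | $1/2$ | $\mathbf{28,18,10;\,1}$ | $[4]\langle18\rangle^{53}$ |
| $A_{m-1}\subset B_m$ | $m$, odd | $2/m$ | $2\cdot\mathbf m;\,(2\cdot\Lambda^2\mathbf m)_L$ | $\langle m\rangle^{m-1}\langle2m\rangle^{(m-1)^2/2}$ |
| $A_{m-1}\subset B_m$ | $2m$, $m$ odd | $2/m$ | as above | $[m]\langle2m\rangle^{(m^2-1)/2}$ |
| $A_{m-1}\subset B_m$ | $2m$, $m$ even | $2/m$ | as above | $\langle2m\rangle^{m^2/2}$ |
| $A_{p-1}\subset C_p$ | odd | $4/p$ | $\Lambda^2\mathbf p,(2\cdot\mathbf p)_L$ | $\langle p\rangle^{(p^2-1)/2}$ |
| $A_{p-1}\subset C_p$ | even | $4/p$ | as above | $\langle p/2\rangle^{p-1}\langle p\rangle^{p(p-2)/2}$ |
| $B_k\subset B_{k+1}$ | $4k-2$ | $2$ | $0,(\pm1,\pm3,\dots,\pm(2k-1))_L$ | $[2]\langle2k-1\rangle^{2k-1}$ |
| $C_k\subset C_{k+1}$ | $2k+2$ | $1$ | $\pm1,\dots,\pm k;\,0_L$ | $\langle p\rangle^{2k}$ |
| $B_3\subset F_4$ | $10$ | $1/2$ | $\pm\frac12,\pm\frac32,\pm\frac72,\pm\frac92;\,0,(\pm1,\pm3,\pm5)_L$ | $[2]\langle10\rangle^{12}$ |
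| $C_3\subset F_4$ | $8$ | $1$ | $\pm1,\pm2,\pm3,(0,0,\pm2,\pm4,\pm6)_L;\,0_L$ | $\langle4\rangle^6\langle8\rangle^6$ |
| $A_1\subset G_2$ | $6$ | $1/2$ | $\pm\frac32;\,0;\,(\pm\frac32)_L$ | $[4]\langle6\rangle^3$ |

The last column follows from the exponents by the identity $\prod_{j=1}^r(1-\zeta^ju)=1-u^r$, for $\zeta$ of order $r$. For odd $p$, the multiset $\Lambda^2\mathbf p$ is equidistributed modulo $p$. For even $p$, it consists of $p/2-1$ complete residue systems and one copy of the even residues.

For instance, take $D_7\subset E_8$. Modulo $12$, level one consists of five complete systems of half-integers together with $\pm\frac32,\pm\frac92$. Level two consists of one complete system together with $0,6$. The factor is therefore
$$\frac{(1+y^{12})^{64}}{(1+y^{12})^5(1+y^4)}\cdot\frac{(1-y^{24})^{14}}{(1-y^{24})(1-y^4)}=[8]\langle12\rangle^{59}\langle24\rangle^{12}.$$

**Definition 4.1.** Let $\Psi^+$ consist of the vectors $\gamma=k\bar\beta$ for which $[k]$ occurs, and put $\Psi=\pm\Psi^+$. Let $\Omega$ contain one copy of $\delta=k\bar\beta$ for each factor $\langle k\rangle$.

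Thus
$$\chi_J=\prod_{\gamma\in\Psi^+}\frac{1-e^{\ell_\gamma\gamma}}{1-e^\gamma}\ \prod_{\delta\in\Omega}\big(1-q^{(\delta,\delta)}e^\delta\big).\tag{4.1}$$

**Lemma 4.2.** *The set $\Psi$ is a reduced root system, and (2.1) holds for $\mathcal B_\Psi$. Moreover $q^{2(\delta,\nu)}=1$ for $\delta\in\Omega$ and $\nu\in\Psi\cup\Omega$.*

*Proof.* We read the following off the table.

(a) Each listed $k$ is a multiple of the order of $\beta-\bar\beta$ modulo the root lattice of $J$. So $\Psi\cup\Omega\subset Q$.

(b) Each $\delta$ equals $\ell_\alpha\bar\alpha$ for some root $\alpha$.

(c) In a row containing some $\gamma$, the longest element $w'$ of the Weyl group of $J'$ sends $J$ to $-J$, and $(\gamma,\beta)$ divides $(\beta,\beta)$.

(d) We have $\ell_\gamma\ge2$, with equality only if $(\gamma,\gamma)=p$.

By (a) and (b), $2(\delta,\nu)=\ell_\alpha(\alpha,\alpha)\langle\nu,\alpha^\vee\rangle$ with $\langle\nu,\alpha^\vee\rangle\in\mathbb Z$. This proves the last claim.

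By (c), $w'$ acts on $J^\perp$ as the reflection in $\gamma$. It permutes the parabolic subsystems containing $\Phi_J$ isometrically, so it preserves $\Psi$. Also
$$\langle\nu,\gamma^\vee\rangle=\langle\nu,\beta^\vee\rangle\frac{(\beta,\beta)}{(\gamma,\beta)}\in\mathbb Z.$$
Hence $\Psi$ is a reduced root system. The set $\Psi^+$ lies in an open half-space, so it is a positive system.

To apply [He], we need $\ell_\gamma>D'$ for a short root $\gamma$ of any component whose squared root lengths have ratio $D'>1$. If $\ell_\gamma=D'$, the long roots would have $\ell=1$. If $\ell_\gamma=2$ and $D'=3$, roots of two different lengths would have $\ell=2$. Both contradict (d). ∎

### 4.2 Proofs of the reduction formulas

*Proof of Theorem 1.1.* Add to the generators of $\mathcal B_\Psi$ one generator of weight $-\delta$ for each $\delta\in\Omega$. Since $q^{(\delta,\delta)}=\pm1$, we can choose its parity so that its self-braiding is $-1$. By Lemma 4.2 it has trivial double braiding with every other generator.

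The resulting Nichols algebra is the tensor product of $\mathcal B_\Psi$ with two-dimensional algebras, and its supercharacter is (4.1). Apply Proposition 3.2 and Lemma 2.2. ∎

*Proof of Theorem 1.2.* For $N>p$, let $J$ consist of the last $p-1$ vertices. The roots supported on the first $N-p$ coordinates give the first row of the table, so $\Psi=A_{N-p-1}$. Each $i\le N-p$ gives one ray of the second row, with $q^{2(\lambda,\delta)}=(x_i/y)^p$. This is the first formula.

For $N=p=2$ the second formula is [Mu]. For $N=p\ge3$, let $J$ consist of the last $p-2$ vertices, and take $\lambda\in J^\perp$ generic. Now $J$ is at level one, so all simple objects of $\overline{\mathrm{Tilt}}$ are invertible. Those with weights in $Q+\mathbb Z\lambda$ form a free abelian group on the vector representation $L$ and $\mathbb C_\lambda$. By [JS], we may therefore regard $\mathsf S(\mathcal N_J)$ as a positive Hopf algebra in some $\mathcal V(\mathbb Z^2,b)$.

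The braiding of $L\otimes L$ is $\omega$ on the negligible symmetric square and $-1$ on the exterior square. So $\mathsf S(L)$ has self-braiding $-1$. Its quantum dimension is $-q^p$. Putting $z=-q^pe^{\bar\alpha_1}$ in $\chi_J$ gives the supercharacter
$$(1+z)\big(1-(-z)^p\big)^{p-2}.$$
This is the supercharacter of an exterior algebra with one generator of degree $1$ and $p-2$ generators of degree $p$. Theorem 2.3 and Lemma 2.2 give the second formula, with $t=q^{2(\lambda,\alpha_1)}$.

That formula determines the series $\log\mathcal A_K(e^u)$. In the first formula, take $x_i=\omega^i$. This is the trivial representation of $\mathfrak{sl}_{N-p}$, so only a positive power of $\mathcal A_K(y^p)$ remains. The dominance statements follow. ∎

## 5 Satellites at a fourth root of unity

From now on $q=e^{\pi i/2}$, $\mathfrak g=\mathfrak{sl}_n$ and $\Delta_n=\Delta_{n,q}$. By Lemma 2.2, $\Delta_n(K)$ has rational coefficients. Let $V_\eta$ be the Verma module of highest weight $\eta+\rho$. We regard functions on the diagonal torus $\mathbb T\subset SL_n$ as functions of $\eta$ through $x=q^{2\eta}$. Then $K$ acts on $V_\eta$ by $\Delta_n(K)(\eta)$. Put
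$$A=\prod_{i<j}(x_i-x_j)=\sum_w(-1)^wq^{2(w\rho,\eta)},\qquad B=\prod_{i<j}(x_i+x_j)=\frac{A(2\eta)}{A(\eta)}=\sum_{\kappa\in\Sigma}q^{2(\kappa,\eta)}.$$
Here $\Sigma\subset\rho+Q$ is the multiset of weights of $V_0$.

We use these standard facts [Ru, Ha]:

- The category is ribbon, with twist $\theta_\eta=q^{(\eta,\eta)-(\rho,\rho)}$ on $V_\eta$.
- If $B(\eta)\ne0$, then $V_\eta$ is simple and projective, with dual $V_{-\eta}$.
- For generic $\eta+\nu$ we have $V_\eta\otimes V_\nu\cong\bigoplus_{\kappa\in\Sigma}V_{\eta+\nu+\kappa}$.
- There is a modified trace $\mathsf t$ on projective modules, with $\mathsf t(\mathrm{id}_{V_\eta})=1/B(\eta)$.
- A loop colored by $Y$ around $V_\eta$ acts by the character of $Y$ at $x$.

### 5.1 Cables

For a set $S$ of $\lfloor n/2\rfloor$ indices, let $\epsilon_S$ be the sign vector equal to $-1$ exactly on $S$. Define $c_S(x)$ so that $c_SA$ is the part of the polynomial $A$ that is odd in the variables of $S$ and even in the others. Then $\sum_Sc_S=1$.

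**Lemma 5.1.** *Let $m>0$ and $j\ge0$ be multiples of $4$, and put $k=1+jm$. The cable $K_{m,k}$ satisfies, for $x\in\mathbb T$,*
$$\Delta_n(K_{m,k})(x)=\frac{B(x)}{B(x^k)}\sum_Sc_S(x^k)\frac{B(\epsilon_Sx^{mk})}{B(\epsilon_Sx^m)}\Delta_n(K)(\epsilon_Sx^m).$$

*Proof.* Take $\eta$ generic. For $\kappa\in\rho+Q$, let $b_\kappa$ be $\theta_\eta^{1-m}$ times the trace of the braid $\sigma_1\cdots\sigma_{m-1}$ on the multiplicity space of $V_{m\eta+\kappa}$ in $V_\eta^{\otimes m}$. After the framing correction, $j$ full twists contribute $(\theta_{m\eta+\kappa}\theta_\eta^{-m^2})^j=q^{2(k-1)(\eta,\kappa)}$. Hence
$$\frac{\Delta_n(K_{m,k})(\eta)}{B(\eta)}=\sum_\kappa b_\kappa q^{2(k-1)(\eta,\kappa)}g(\kappa),\qquad g(\kappa)=\frac{\Delta_n(K)(m\eta+\kappa)}{B(m\eta+\kappa)}.\tag{5.1}$$

The closure of $\sigma_1\cdots\sigma_{m-1}$ together with its axis is the $(2,2m)$ torus link. Color the axis by $V_\nu$, put $\zeta=\eta+\nu$, and evaluate this link in both presentations. After cancelling $q^{2m(\eta,\nu)}$ we get
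$$\sum_\kappa b_\kappa q^{2(\kappa,\nu)}=\sum_{\kappa\in\Sigma}\frac{q^{2m(\zeta,\kappa)}}{B(\zeta+\kappa)}=\frac1{A(2\zeta)}\sum_w(-1)^wq^{2(w\rho,\zeta)}B(m\zeta-w\rho).$$
For the second equality, expand $A(\zeta+\kappa)$. Both $A(2\zeta+2\kappa)/A(2\zeta)$ and $B(m\zeta+w\rho)/B(m\zeta-w\rho)$ equal the sign $q^{4(\rho,\rho)}$.

Now put $\nu=(k-1)\eta+\nu_0$ with $\nu_0$ integral. We obtain
$$\sum_\kappa b_\kappa q^{2(k-1)(\eta,\kappa)}g(\kappa)=\frac1{A(2k\eta)}\sum_w(-1)^wq^{2(w\rho,k\eta)}B(mk\eta-w\rho)\,g(-w\rho)$$
for $g=q^{2(\cdot,\nu_0)}$. These functions span all functions on $(\rho+Q)/2Q$, so the identity holds for the $g$ of (5.1). Finally, $q^{-2w\rho}$ is proportional to some $\epsilon_S$, and collecting terms by $S$ gives the formula. ∎

### 5.2 Doubles

Let $V=V_\eta$ with $\eta$ generic. A *doubling pattern* $P$ is a knot in the solid torus obtained by closing a tangle on two oppositely oriented strands. Write $P(K)$ for the corresponding untwisted satellite.

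**Lemma 5.2.** *The tangles of doubling patterns span $\operatorname{End}(V\otimes V^*)$.*

*Proof.* Let $\mathcal T$ be the category of linear combinations of operators of $V$-colored tangles, together with the images of its idempotents. The twist separates the isotypic components of $V^{\otimes r}$, so their projectors lie in $\mathcal T$.

Write $Y*Z$ for the top summand of $Y\otimes Z$. Let $Z_i\subset V\otimes V$ be the summand lying $\alpha_i$ below the top. Call a $*$-product of copies of $V$ and the $Z_i$ *standard*. Standard modules with equal highest weights are isomorphic in $\mathcal T$, by braiding their factors.

For standard $Y,Y'$, identify $Y\otimes Y'^*$ with $\operatorname{Hom}_{\mathbb C}(Y',Y)$. Let $\phi(a)$ be the matrix entry of $a$ between highest weight vectors. The functional $\phi$ is a product of a highest and a lowest weight vector, so it generates the dual module. Hence $\ker\phi$ contains no nonzero submodule.

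Morphisms $\pi\colon Y\otimes Z\to\tilde Y$ and $\iota\colon\tilde Y'\to Y'\otimes Z$ of $\mathcal T$ give a *ladder* morphism
$$Y\otimes Y'^*\to\tilde Y\otimes\tilde Y'^*,\qquad a\mapsto\pi(a\otimes1_Z)\iota .$$
If $\pi$ and $\iota$ select the top summands, the ladder $\mathcal L$ preserves $\phi$. It is then injective, and bijective by dimension. The dual of the top ladder for $(Y',Y)$ is a bijection $\mathcal L'$ in the opposite direction. So $\mathcal L^{-1}=(\mathcal L'\mathcal L)^{-1}\mathcal L'$ lies in $\mathcal T$.

Inclusions and projections inside $Y\otimes V\otimes V$ give morphisms $Y*Z_i\rightleftarrows(Y*V)\otimes V$ in $\mathcal T$. The first sends the highest weight vector to a nonzero singular vector. With $y$ and $v$ the highest weight vectors of $Y*V$ and $V$, this vector is a combination of $y\otimes F_iv$ and $F_iy\otimes v$. Both coefficients are nonzero, since $\eta$ is generic. The dual statement holds for the second morphism.

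Use one of these morphisms at one end of a ladder and a top map at the other. Such a ladder pulls $\phi$ back to a nonzero multiple of $\phi(F_i\,\cdot)$ or of $\phi(E_i\,\cdot)$.

Start with a top ladder and compose. For any monomial $u$ of weight zero in the $E_i,F_i$, we get a morphism $V\otimes V^*\to Y\otimes Y^*$ in $\mathcal T$ that pulls $\phi$ back to $\phi(u\,\cdot)$. Top ladders identify both its source and its target with $(Y*V)\otimes(Y*V)^*$, so we may take $Y=V$. Any endomorphism $T$ is determined by $\phi\circ T$, which is a combination of these functionals. Thus tangles span $\operatorname{End}(V\otimes V^*)$.

It remains to make the closures connected. For $Y=Y'=Z=V$, the operator $\mathcal L'\mathcal L$ is a connected diagram containing two copies of the top projector $\Pi$ of $V\otimes V$. It is invertible, so the identity is a polynomial in it without constant term. Insert this expression between antiparallel arcs of different components. Any tangle becomes a combination of diagrams whose closures are connected graphs with vertices $\Pi$.

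The projector $\Pi$ is a combination of even powers of the braiding. It is also a combination of odd powers, since the braiding is a nonzero scalar on its image. At each vertex choose the parity prescribed by a directed Eulerian circuit. Every resulting closure is a knot. ∎

Consider power series in $\xi\in\mathbb C^n$ that are invariant under common translation of the coordinates. Let $\mathfrak a_n$ be the ideal generated by the symmetric ones without constant term. It contains all series of order greater than $\binom n2$.

Call a sign vector *admissible* if it is proportional to $q^{2\kappa}$ for some $\kappa\in\rho+Q$. The vector $(1,\dots,1)$ is admissible if $n\not\equiv2\pmod4$, and $(1,\dots,1,-1)$ is admissible if $n\equiv2\pmod4$.

**Proposition 5.3.** *Put $f=\Delta_n(K)-\Delta_n(K')$. Then $\Delta_n(P(K))=\Delta_n(P(K'))$ for all doubling patterns $P$ if and only if $f(\epsilon e^\xi)\in\mathfrak a_n$ for all admissible $\epsilon$.*

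*Proof.* Let $z=K_{V\otimes V^*}-K'_{V\otimes V^*}$. By Lemma 5.2, the first condition says that $\mathsf t(zT)=0$ for all $T$ and all generic $\eta$. Deform $V\otimes V^*$ to $V_{\eta+\nu}\otimes V^*\cong\bigoplus_{\kappa\in\Sigma}V_{\kappa+\nu}$. In fixed bases, tangle operators and their modified traces are continuous at $\nu=0$. Every $h\in\mathbb C[\mathbb T]^W$ is realized by a combination $O_h$ of loops.

Assume the first condition. Taking $T=O_h$ gives
$$\lim_{\nu\to0}\sum_{\kappa\in\Sigma}(fh/B)(\kappa+\nu)=0 .$$
The $W$-invariant multiset $\Sigma$ meets every class in $(\rho+Q)/2Q$. We can give $h$ any stabilizer-invariant jet at a chosen point $q^{2\kappa}$, proportional to $\epsilon$, and make it vanish to high order on the other orbits. Near that point, $B$ is a unit times $\prod_{\epsilon_i=1,\,\epsilon_j=-1}(\xi_i-\xi_j)$.

Up to a unit absorbed in $h$, the limit is therefore the localization formula for the Poincaré pairing of $f$ and $h$ on a Grassmannian. The cohomology of this Grassmannian is the ring of stabilizer-invariant series modulo $\mathfrak a_n$. Nondegeneracy gives $f(\epsilon e^\xi)\in\mathfrak a_n$.

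Conversely, consider the ideal generated by the functions $u(x^2)-u(q^{4\rho})$, for $u\in\mathbb C[\mathbb T]^W$. Its zeros are the points $q^{2\kappa}$, and its completion at each of them is $\mathfrak a_n$. The second condition thus gives $f=\sum u_jh_j$, with $u_j$ among these generators. By averaging, we may take the $h_j$ symmetric. On the deformed module, $z=\sum u_j(\rho+\nu)O_{h_j}$, which tends to $0$ with $\nu$. ∎

## 6 The dominance order

### 6.1 Jets at the trivial representation

Let $S_0$ consist of the last $\lfloor n/2\rfloor$ indices. Put
$$f_n(K)=\Delta_n(K)(\epsilon_{S_0}e^\xi),\qquad e_n=\prod_{i\notin S_0,\,j\in S_0}(\xi_i-\xi_j),\qquad\Theta_n=\sum_{i<j}(\xi_i-\xi_j)^2.$$
The point $\xi=0$ corresponds to the trivial representation, so $f_n(K)(0)=1$.

Fix $n_0\ge\max(M,N,4)$. Let $\mathcal E$ be the $\mathbb Q$-span of the tuples $(\log f_n(K))_{n\le n_0}$, modulo terms of degree greater than $n_0^2$. These tuples are additive under connected sum. Write $g^{[d]}$ for the part of $g$ of degree $d$.

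For a series $g$ invariant under the stabilizer of $S_0$, let $g_S$ be its translate by a permutation taking $S_0$ to $S$. For a sign vector $\epsilon$ define
$$C^\epsilon g=\sum_Sc_S(\epsilon e^\xi)g_S(\xi),\qquad C=C^{\epsilon_{S_0}},\qquad C^+=C^{(1,\dots,1)}.$$
This is a power series, since its product with $A(\epsilon e^\xi)$ is alternating under the stabilizer of $\epsilon$. The operator $C^\epsilon$ fixes $1$ and is linear over symmetric series, so it preserves $\mathfrak a_n$. Each $c_SA$ vanishes at $\epsilon_{S_0}$ to the same order as $A$, so $C$ does not lower the order of a series. For $4\mid m$, Lemma 5.1 gives
$$\Delta_n(K_{m,1})(\epsilon e^\xi)=\sum_dm^d\,C^\epsilon\big(f_n(K)^{[d]}\big).\tag{6.1}$$

**Lemma 6.1.**

1. *If $g\in\mathcal E$, then $C(g^{[d]})\in\mathcal E$.*
2. *For even $d\ge2$, the space $\mathcal E$ contains the tuple*
$$G^d_n=(2^d-1)\sum_{i<j}(\xi_i-\xi_j)^d-(2^d-2)\sum_{i\notin S_0,\,j\in S_0}(\xi_i-\xi_j)^d.$$
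3. *If $g\in\mathcal E$ and $g_2^{[d]}=g_{n-2}^{[d]}=0$, then $e_n$ divides $g_n^{[d]}$.*

*Proof.* (1) Consider the $(m,1)$-cable of the connected sum of $r$ copies of $K$. By (6.1), its tuple is polynomial in $r$ and $m$, so all coefficients of this polynomial lie in $\mathcal E$. The coefficient of $rm^d$ is $C((\log f_n(K))^{[d]})$.

(2) For $\sum\xi_i=0$, the series $B(\epsilon_{S_0}e^\xi)$ is a constant times $e_ne^\psi$. The expansions of $\log\cosh u$ and $\log(\sinh u/u)$ give
$$\psi=\sum_{d\text{ even}}\frac{\mathrm B_d}{d\cdot d!}G^d_n,$$
where the Bernoulli numbers $\mathrm B_d$ are nonzero. Lemma 5.1 for the unknot gives, for torus knots,
$$f_n(T_{m,k})=e^{\psi(\xi)-\psi(k\xi)}\cdot\big(Ce^{\psi(m\xi)-\psi(m\xi/k)}\big)(k\xi).$$
The truncated logarithm is polynomial in $m$ and $k^{\pm1}$, and the allowed pairs $(m,k)$ are Zariski dense. Its coefficient of $m^0k^d$ is $-\psi^{[d]}$.

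(3) By Theorem 1.2, the restriction of $\log f_n$ to a hyperplane of $e_n=0$ is $\log f_{n-2}$ plus copies of $\log f_2$ with linear substitutions. These relations are linear and preserve degree, so they hold throughout $\mathcal E$. ∎

**Lemma 6.2.** *Let $g\in\mathcal E$ satisfy $g_N\in\mathfrak a_N$. Suppose the lowest nonzero part $g_M^{[d]}$ satisfies $C^\epsilon g_M^{[d]}\notin\mathfrak a_M$ for some admissible $\epsilon$. Then $\Delta_N$ does not dominate $\Delta_M$.*

*Proof.* Clearing denominators and taking connected sums, we find knots with $\log f_n(K)-\log f_n(K')=cg_n$ up to the truncation, for some $c\neq0$. Then $f_N(K)-f_N(K')\in\mathfrak a_N$. By (6.1) and Proposition 5.3, $\Delta_N$ agrees on $P(K_{m,1})$ and $P(K'_{m,1})$ for all $P$ and all $m$ divisible by $4$.

Modulo $\mathfrak a_M$, the difference of the two series (6.1) for $n=M$ is a polynomial in $m$. Its coefficient of $m^d$ is $c\,C^\epsilon g_M^{[d]}\ne0$. By Proposition 5.3, $\Delta_M$ separates the two satellites for some $m$ and $P$. ∎

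**Lemma 6.3.** *Let $n\ge4$. Then $C^+G_n^{2n-4}$ has nonzero constant term, and the quadratic part of $C^+G_n^{2n-2}$ is a nonzero multiple of $\Theta_n$.*

*Proof.* Put $d=2n-4+2s$, with $s\in\{0,1\}$. The symmetric part of $G_n^d$ contributes only in degree $d>2s$, so consider its second sum $g$. Let $y=(n-1,\dots,0)$. Then
$$A(e^\xi)\,C^+g=\sum_{y_i\text{ even},\,y_j\text{ odd}}(\partial_{y_i}-\partial_{y_j})^d\det(e^{y_a\xi_b}).$$
For $\sum\xi_i=0$, antisymmetry gives
$$\det(e^{y_a\xi_b})=cA(y)A(\xi)\big(1+c'\Theta_n(y)\Theta_n(\xi)+O(\xi^3)\big).$$
Here $c,c'\ne0$, as the Vandermonde formula at $y=(n-1,\dots,0)$ shows.

Replace $(y_i,y_j)$ by $(y_i+t,y_j-t)$. Then $A\Theta_n^s$ becomes an odd polynomial of degree $d+1$ in $t+(y_i-y_j)/2$. Put $\pi_i=\prod_{l\ne i}(y_i-y_l)$. Up to a nonzero constant independent of $i,j$, the leading coefficient of this polynomial is $A(y)(y_i-y_j)/\pi_i\pi_j$. Up to another such constant, its $d$-th derivative at $t=0$ is
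$$A(y)\frac{(y_i-y_j)^2}{\pi_i\pi_j}.$$
Since $y_i$ and $y_j$ have opposite parity, $\pi_i\pi_j<0$. So the terms cannot cancel. For $s=1$ the constant term vanishes, because $A$ has degree $2n-3<d$ in $t$. ∎

### 6.2 Proof of Theorem 1.3

Theorem 1.2 gives the dominance relations claimed. By transitivity, it remains to exclude the following three cases.

**Even $N$ does not dominate $M=3$.** For $n=3$ we have
$$c_{\{i\}}=\frac{-x_i(x_j+x_l)}{(x_i-x_j)(x_i-x_l)},\qquad\{i,j,l\}=\{1,2,3\}.$$
At $x=(e^a,e^b,-1)$ the leading terms of these three functions are $\frac{-b}{2(a-b)},\frac a{2(a-b)},\frac12$. The corresponding translates of $e_3$ are $a(a-b)$, $b(b-a)$ and $ab$. Hence $(Ce_3)^{[2]}=-e_3/2$. Similarly, $(C^+e_3)(0)=-6$.

Let $u=CG^2$. We have $G^2_2=\Theta_2$ and $G_3^2=2\Theta_3-2e_3$. So $(u-G^2)^{[2]}$ vanishes for $n=2$ and equals $3e_3$ for $n=3$. By Lemma 6.1(3) it vanishes for all even $n$. Thus
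$$g=\tfrac13C\big((u-G^2)^{[2]}\big)\in\mathcal E$$
has $g_n=0$ for even $n$, and $g_3=Ce_3$. Lemma 6.2 applies.

**Odd $N$ does not dominate $M=4$.** Put $v=u+2g$. Then $v_2=\Theta_2$ and $v_3=2\Theta_3$. By Lemma 6.1(3), $v_n^{[4]}=0$ for all odd $n$, and $v_4^{[4]}=u_4^{[4]}$ is a multiple of $e_4$. We have
$$G_4^2=\Theta_4+2h,\qquad h=(\xi_1-\xi_2)^2+(\xi_3-\xi_4)^2,\qquad c_{\{1,2\}}=-\frac{x_1x_2(x_1+x_2)(x_3+x_4)}{\prod_{i\le2<j}(x_i-x_j)}.$$
At $x=\epsilon_{S_0}e^\xi$ with $\xi=\frac12(a+b,-a-b,a-b,b-a)$, the terms are as follows. Dots denote terms of degree at least four.

| $\{S,S^c\}$ | $c_S+c_{S^c}$ | $h_S$ | $(e_4)_S$ |
|---|---|---|---|
| $12,34$ | $\frac12+\cdots$ | $2a^2+2b^2$ | $a^2b^2$ |
| $13,24$ | $\frac{b^2}{2(b^2-a^2)}(1+\frac{a^2}6+\cdots)$ | $2b^2$ | $a^2(a^2-b^2)$ |
| $14,23$ | $\frac{a^2}{2(a^2-b^2)}(1+\frac{b^2}6+\cdots)$ | $2a^2$ | $b^2(b^2-a^2)$ |

On this plane, $(Ch)^{[4]}=a^2b^2/6$ and $(Ce_4)^{[4]}=-a^2b^2/2$. So $v_4^{[4]}=e_4/3$. The element $C(v^{[4]})\in\mathcal E$ vanishes for $n=2$ and for odd $n$. By Lemma 6.1(3), its lowest part for $n=4$ is $-e_4/6$. Since $(C^+e_4)(0)=-24$, Lemma 6.2 applies.

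**$N$ does not dominate $M=N+2$.** A homogeneous polynomial of degree greater than $2N-3$ in two of the variables vanishes in the coinvariant algebra. Indeed, it comes from the variety of flags $\mathbb C^1\subset\mathbb C^2\subset\mathbb C^N$, which has dimension $2N-3$. Hence $G_N^d\in\mathfrak a_N$ for $d\ge2N-2$.

If $M\not\equiv2\pmod4$, take $g=G^{2N}=G^{2M-4}$ and $\epsilon=(1,\dots,1)$, and apply Lemmas 6.3 and 6.2.

If $M\equiv2\pmod4$, take $g=G^d$ with $d=2N-2$, and $\epsilon=(1,\dots,1,-1)$. Choose $K,K'$ as in the proof of Lemma 6.2. Apply Theorem 1.2 to their $(m,1)$-cables, whose Alexander polynomials are $\mathcal A_K(t^m)$ and $\mathcal A_{K'}(t^m)$. Comparing coefficients of $m^d$ in the difference gives
$$C^\epsilon G_M^d\big|_{\xi_{M-1}=\xi_M=0}=C^+G_N^d+\sum_{i\le N}(2\xi_i)^d.$$
By Lemma 6.3, the quadratic part of this is a nonzero multiple of $\Theta_N$. The quadratic part of $\mathfrak a_M$ is spanned by $\Theta_M$, which restricts to $\Theta_N+2\sum_{i\le N}\xi_i^2$. Therefore $C^\epsilon G_M^d\notin\mathfrak a_M$, and Lemma 6.2 applies. ∎
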